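\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E^1}
\newcommand{\cF}{\mathcal F_D}
\newcommand{\cK}{\mathcal K_D}
\newcommand{\reg}{X_{\mathrm{reg}}}
\newcommand{\sing}{X_{\mathrm{sing}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}

\title{Energy properness and K\"ahler--Einstein metrics on log Fano pairs,
without metric geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,D)$ be a log Fano pair. We give a short proof of Darvas's theorem that
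$(X,D)$ carries a K\"ahler--Einstein metric exactly when the K-energy, or the
Ding functional, is proper modulo automorphisms. No distance on the space of
potentials is needed. We use their pointwise order instead, through the least
supremum of a potential along its orbit. We also show, by gluing a solution of
the Aubin--Yau equation, that the infimum of the K-energy can be computed on
smooth potentials.
\end{abstract}

\section{Introduction}

On a Fano manifold with discrete automorphism group, a K\"ahler--Einstein
metric exists if and only if the K-energy is proper. This is due to Tian
\cite{tian}, and the linear form of the estimate to
Phong--Song--Sturm--Weinkove \cite{pssw}. Darvas and Rubinstein \cite{dr}
treated arbitrary automorphism groups by means of an existence/properness
principle for functionals on metric spaces. Darvas \cite[Theorem 2.2]{da17}
extended the result to all log Fano pairs, and Di Nezza--Guedj \cite{dng}
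independently obtained the version for the Ding functional without
automorphisms.

The proof in \cite{da17} has two layers. The first is the variational theory
of Berman--Boucksom--Eyssidieux--Guedj--Zeriahi \cite{bbegz}. The second is
the metric geometry demanded by the principle of \cite{dr}. One builds the
distance $d_1$ on a singular variety from the Finsler theory of \cite{da15}
and the regularity of envelopes \cite{bd}, and identifies the completion using
the approximation theorem of \cite{cgz}. One then checks that automorphisms
are isometries, that bounded minimizing sequences are $d_1$-precompact, and,
using reductivity, that distances between orbits are attained. The
construction of $d_1$ has since been streamlined \cite{ddl} and the criterion
refined (see \cite{li}), but the proofs we know of that allow automorphisms
still pass through this distance.

In this paper we keep the first layer and remove the second. A geodesic that
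descends from a K\"ahler--Einstein potential to a potential $u$ stays above
$u$. So if no automorphism can push $u$ below a given level, none can push a
point of the geodesic below that level. This replaces the triangle inequality,
and Hartogs' lemma replaces $d_1$-convergence. The resulting proof that
existence implies properness takes about half a page
(Section \ref{sec:forward}). Its outline, which combines convexity, compactness
and uniqueness after a step of fixed size along a geodesic, is that of
\cite[Theorem 3.4]{dr}. Measuring the step by the Monge--Amp\`ere energy and
passing to weak limits is borrowed from Berman--Boucksom--Jonsson \cite{bbj}.
What we add is the use of order to handle the group.

The converse is the direct method, but one point needs care. Properness is
assumed only on smooth potentials, so one needs a \emph{smooth} sequence along
which the K-energy tends to its infimum over finite energy potentials. Such a
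sequence is used without proof in \cite[Section 5.1]{da17}. On a singular
variety it cannot be obtained just by solving Monge--Amp\`ere equations, since
the solutions need not be smooth at the singular points. We construct one in
Section \ref{sec:inf} from the classical Aubin--Yau theorem.

\section{Main results}

Let $(X,D)$ be a log Fano pair of dimension $n$. Thus $X$ is a normal
projective variety, $D$ is an effective $\mathbb Q$-divisor, $-K_X-D$ is an
ample $\mathbb Q$-Cartier divisor, and the pair is klt. Functions and forms on
$X$ are called smooth if they extend smoothly under local embeddings into
$\mathbb C^N$. Fix a K\"ahler metric $\omega\in c_1(-K_X-D)$, the curvature of
a smooth Hermitian metric $h$ (we suppress factors of $2\pi$). Put
\[
\omega_u=\omega+\ddbar u,\qquad V=\int_X\omega^n,\qquad
\MA(u)=V^{-1}\omega_u^n,\qquad \cH=\{u\in C^\infty(X):\omega_u>0\}.
\]
On bounded $\omega$-psh functions the Monge--Amp\`ere energy $I$ is determined
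by $I(0)=0$ and
\begin{equation}\label{eq:cocycle}
I(u)-I(v)=\frac1{(n+1)V}\sum_{j=0}^n\int_X(u-v)\,\omega_u^j\wedge\omega_v^{n-j}.
\end{equation}
It extends to $\PSH(X,\omega)$ along decreasing sequences. We write
$\cE=\{I>-\infty\}$ and $\cH^0=\cH\cap\{I=0\}$.

A local generator $\sigma$ of a Cartier multiple $\ell(K_X+D)$ defines the
volume form $(i^{\ell n^2}\sigma\wedge\bar\sigma)^{1/\ell}/|\sigma|_h^{2/\ell}$
on $\reg\setminus D$. These forms patch to a measure $\mu$, which is finite
because the pair is klt. We scale $h$ so that $\mu(X)=1$. With
$\Ent(\nu,\mu)=\int\log(\nu/\mu)\,\nu$, the Ding functional on $\cE$ and the
K-energy on $\cH$ are
\[
\cF(u)=-I(u)-\log\int_Xe^{-u}\mu,\qquad
\cK(u)=\Ent(\MA(u),\mu)-I(u)+\int_Xu\MA(u).
\]
Both are unchanged when a constant is added to $u$.

Let $G=\mathrm{Aut}_0(X,D)$. For $g\in G$, let $g.u$ be the potential of
$g^*\omega_u$ with $I(g.u)=I(u)$, and set
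\[
J(u)=\int_Xu\MA(0)-I(u)\ge0,\qquad J_G(Gu)=\inf_{g\in G}J(g.u).
\]
A \emph{K\"ahler--Einstein potential} is a bounded $\omega$-psh function $u$,
smooth on $\reg\setminus D$, with $\Ric\omega_u=\omega_u+[D]$ on $\reg$. The
following is \cite[Theorem 2.2]{da17}.

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a log Fano pair and let $F\in\{\cK,\cF\}$. A K\"ahler--Einstein
potential exists if and only if $F$ is $G$-invariant and there are $C,B>0$ with
\begin{equation}\label{eq:proper}
F(u)\ge C\,J_G(Gu)-B,\qquad u\in\cH^0.
\end{equation}
\end{theorem}

The ``if'' direction uses the next statement, in which the infima may be
$-\infty$.

\begin{theorem}\label{thm:inf}
On every log Fano pair, $\inf_{\cH}\cK=\inf_{\cH}\cF=\inf_{\cE}\cF$.
\end{theorem}

With all infima taken over $\cE$ this is known; see \cite{berman} and
\cite[Lemma 4.4]{bbegz}. For $D=0$, Liu \cite{liu} has recently produced
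constant scalar curvature metrics on polarized klt varieties from properness on
smooth potentials, through a priori estimates for the scalar curvature
equation. His work overlaps with the ``if'' direction for $\cK$, and we claim
no priority for Theorem \ref{thm:inf}. We neither use nor reprove the
description of $(\cE,d_1)$ in \cite[Theorem 2.1]{da17}, and we do not discuss
solitons.

\section{Preliminaries}

\subsection{The variational theory of log Fano pairs}

Throughout, $\PSH(X,\omega)$ carries the $L^1$ topology. We recall some
standard facts from \cite[Sections 1.1 and 1.4]{bbegz}. By Hartogs' lemma,
$u\mapsto\sup_Xu$ is continuous. The set $\{\sup_Xu=0\}$ is compact, so for
some constant $C_0$,
\begin{equation}\label{eq:J}
J(u)\le\sup_Xu-I(u)\le J(u)+C_0.
\end{equation}
The energy $I$ is nondecreasing and satisfies $I(u+c)=I(u)+c$. By concavity,
\begin{equation}\label{eq:concave}
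I(v)\le I(w)+\int_X(v-w)\MA(w),\qquad v,w\in\cE.
\end{equation}

The \emph{geodesic} $(u_t)_{0\le t\le1}$ between bounded $\omega$-psh functions
$u_0,u_1$ is the upper envelope of the paths $(v_t)$ that have boundary values
at most $u_0,u_1$ and for which $v_{\mathrm{Re}\,s}(x)$ is
$\mathrm{pr}_2^*\omega$-psh on $\{0<\mathrm{Re}\,s<1\}\times X$. Such paths are
convex in $t$, and if $u_1\le u_0$ then the constant path $u_1$ is one of them.
Hence
\begin{equation}\label{eq:order}
u_1\le u_0\quad\Longrightarrow\quad u_1\le u_t\le u_0.
\end{equation}

We quote four results from \cite{bbegz}, on which \cite{da17} also rests.
Parts (ii) and (iv) build on the work of Berndtsson \cite{bo}.

\begin{theorem}[\cite{bbegz}]\label{thm:bbegz}
Let $(X,D)$ be a log Fano pair.

\noindent\textup{(i) (Section 1.4, Proposition 1.4.)} For each $C>0$ the set
$\{u\in\cE:\sup_Xu\le C,\ I(u)\ge-C\}$ is compact. On it, $I$ is upper
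semicontinuous and $u\mapsto\int_Xe^{-u}\mu$ is finite and continuous.

\noindent\textup{(ii) (Lemmas 4.5 and 4.6, Theorem 11.1.)} Along a geodesic,
$I(u_t)$ is affine and $\cF(u_t)$ is convex in $t\in[0,1]$.

\noindent\textup{(iii) (Theorem 4.8.)} The K\"ahler--Einstein potentials are
exactly the minimizers of $\cF$ on $\cE$.

\noindent\textup{(iv) (Theorem 5.1.)} If $u,v$ are K\"ahler--Einstein
potentials, then $v=g.u+c$ for some $g\in G$ and $c\in\mathbb R$.
\end{theorem}

From now on, $m=\inf_{\cE}\cF$.

\begin{corollary}\label{cor:limit}
Suppose $v_k\in\cE$ are uniformly bounded above, $I(v_k)=c$ for all $k$, and
$\cF(v_k)\to m$. Then a subsequence converges to a K\"ahler--Einstein potential
$v$ with $I(v)=c$.
\end{corollary}

\begin{proof}
By (i), a subsequence converges to some $v\in\cE$ with $I(v)\ge c$ and
$\cF(v)=m+c-I(v)$. As $\cF(v)\ge m$, we get $I(v)=c$ and $\cF(v)=m$. Now apply
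(iii).
\end{proof}

\subsection{Comparison and invariance of the functionals}

For $v\in\cE$ put $\mu_v=e^{-v}\mu/\int_Xe^{-v}\mu$. For $w\in\cH$ the
definitions give the identity behind Berman's duality \cite{berman}:
\begin{equation}\label{eq:KF}
\cK(w)-\cF(v)=\Ent(\MA(w),\mu_v)+\Big(I(v)-I(w)-\int_X(v-w)\MA(w)\Big).
\end{equation}
Taking $v=w$ and using Jensen's inequality, we see that $\cK\ge\cF$ on $\cH$.

Each $g\in G$ acts naturally on $-K_X-D$. Write $g^*h=e^{-\tau_g}h$. Then
$\tau_g\in\cH$, $g^*\omega=\omega_{\tau_g}$ and $g^*\mu=e^{-\tau_g}\mu$. By
\eqref{eq:cocycle} we have $I(u\circ g+\tau_g)-I(\tau_g)=I(u)$, and therefore
\begin{equation}\label{eq:action}
g.u=u\circ g+\tau_g-I(\tau_g),\qquad \cF(g.u)=\cF(u)-I(\tau_g).
\end{equation}
If $m>-\infty$, taking the infimum over $u$ gives $I(\tau_g)=0$. Moreover
$\cK(u)-\cF(u)=\Ent(\MA(u),\mu_u)$ is always $G$-invariant, since replacing $u$
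by $g.u$ pulls back both measures by $g$. So \emph{$\cF$ and $\cK$ are
$G$-invariant whenever $m>-\infty$.}

\section{The infimum of the K-energy on smooth potentials}\label{sec:inf}

This section is needed only to pass from properness to existence. By
\eqref{eq:concave} and \eqref{eq:KF},
\[
m\le\cF(w)\le\cK(w)\le\cF(v)+\Ent(\MA(w),\mu_v),\qquad w\in\cH,\ v\in\cE.
\]
Theorem \ref{thm:inf} is therefore a consequence of the following.

\begin{proposition}\label{prop:entropy}
For every $v\in\cE$ we have $\inf_{w\in\cH}\Ent(\MA(w),\mu_v)=0$.
\end{proposition}

We solve an equation in a nearby K\"ahler class on a resolution, a device going
back to Tsuji \cite{tsuji} (see also \cite{ltw}), and cut the solution off near
$\sing$. The cutoff misplaces very little mass because $\sing$ has codimension
at least two. Codimension two enters a different entropy estimate in
\cite[Section 6.2]{gss}.

\begin{proof}
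By Hironaka's theorem there are a resolution $\pi:Y\to X$, biholomorphic over
$\reg$, and an effective divisor $E$ with support $\pi^{-1}(\sing)$ such that
$-E$ is $\pi$-ample. Identify $\reg$ with $Y\setminus E$ and write $\omega$ for
$\pi^*\omega$. For small $b>0$ and a suitable metric on $\mathcal O(E)$, the
function $\psi=b\log|s_E|^2\le0$ satisfies $\omega+\ddbar\psi=\kappa$ on
$\reg$, where $\kappa$ is a K\"ahler form on $Y$. (If $X$ is smooth, take
$\psi=0$.) Put $\eta_t=(1-t)\omega+t\kappa\ge t\kappa$. Then
\begin{equation}\label{eq:volume}
\int_Y\eta_t^n=V+O(t^2).
\end{equation}
Indeed, the coefficient of $t$ is a multiple of $\int_E\omega^{n-1}$, and this
vanishes because $\dim\pi(E)\le n-2$.

Write $K_Y=\pi^*(K_X+D)+\sum a_jE_j$. By its definition, $\mu$ is
$\prod|s_{E_j}|^{2a_j}$ times a smooth positive volume form on $Y$. Since
$D\ge0$, only components of $E$ can have $a_j>0$. As $v$ is bounded above, we
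obtain the first of the bounds
\begin{equation}\label{eq:poles}
\kappa^n\le Ce^{-C\psi}\mu_v,\qquad |d\psi|_\kappa\le Ce^{-C\psi}
\qquad\text{on }\reg.
\end{equation}
The second is clear from the formula for $\psi$.

Fix $\delta>0$. The probability measure $\mu_v$ has a lower semicontinuous
density on $\reg\setminus D$. So there is a smooth function $p\ge0$, with
compact support $K\subset\reg\setminus D$, such that $\int p\,\kappa^n=1$ and
$p\,\kappa^n\le e^\delta\mu_v$. Below, $t>0$ is small and constants do not
depend on $t$.

\smallskip
\noindent\emph{Step 1: a smooth equation.} By the Aubin--Yau theorem
\cite{aubin,yau} there is $u\in C^\infty(Y)$ with
\[
\theta:=\eta_t+\ddbar u>0,\qquad \theta^n=Ve^{\sqrt t\,u}(p+t^2)\kappa^n.
\]
We need only the crude estimates
\begin{equation}\label{eq:estimates}
-t^{-2/3}\le u\le C,\qquad \tr_\kappa\theta+|du|_\kappa\le\exp(Ct^{-5/3}),
\end{equation}
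which come from the usual proof of that theorem, as follows.

At a minimum point of $u$ we have $\theta\ge t\kappa$, so
$t^n\le Ce^{\sqrt t\,u}$. This gives the lower bound. Jensen's inequality and
\eqref{eq:volume} give $\int up\,\kappa^n\le C$. Since $\Delta_\kappa u\ge-C$,
Green's formula gives $\int(\sup u-u)\kappa^n\le C$, and hence $\sup u\le C$.

Next, there is $A>0$, depending only on $\kappa$, such that
\cite[Lemma 3.7]{sz}
\[
\Delta_\theta\log\tr_\kappa\theta\ge
-A\tr_\theta\kappa-\frac{\tr_\kappa\Ric\theta}{\tr_\kappa\theta}.
\]
Here $\Ric\theta=\Ric\kappa-\sqrt t\,(\theta-\eta_t)-\ddbar\log(p+t^2)\le
Ct^{-4}\kappa$, and $\Delta_\theta u\le n-t\tr_\theta\kappa$. So at a maximum
point of $\log\tr_\kappa\theta-(A+1)u/t$, either $\tr_\kappa\theta\le1$ or
$\tr_\theta\kappa\le Ct^{-4}$. Since $\theta^n\le C\kappa^n$, in both cases
$\tr_\kappa\theta\le Ct^{-4n}$ at that point. Thus, on all of $Y$,
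\[
\log\tr_\kappa\theta\le C|\log t|+(A+1)(\sup u-\inf u)/t\le Ct^{-5/3}.
\]
Finally $|du|_\kappa\le C\sup|\Delta_\kappa u|$ by Green's formula, and
\eqref{eq:estimates} follows.

\smallskip
\noindent\emph{Step 2: the cutoff.} Fix a smooth convex function $\chi$ with
$\chi(x)=0$ for $x\le-1$ and $\chi(x)=x$ for $x\ge1$. On $\reg$ set
\[
f=u+t\psi+t^{-2/3}+2\ \ge\ t\psi+2,\qquad w=\chi(f).
\]
Since $\omega+\ddbar f=\theta$, we have
\begin{equation}\label{eq:glue}
\omega_w=(1-\chi'(f))\,\omega+\chi'(f)\,\theta
+\chi''(f)\,i\partial f\wedge\bar\partial f>0.
\end{equation}
Also $w$ vanishes near $\sing$, because $\psi\to-\infty$ there. Hence
$w\in\cH$. For small $t$ we have $f>1$ on $K$, so $\omega_w=\theta$ on $K$. By
\eqref{eq:volume},
\begin{equation}\label{eq:mass}
\int_{X\setminus K}\MA(w)
=1-\frac1V\int_Y\theta^n+t^2\int_{Y\setminus K}e^{\sqrt t\,u}\kappa^n=O(t^2).
\end{equation}

\smallskip
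\noindent\emph{Step 3: the entropy.} Let $\rho=\MA(w)/\mu_v$. On $K$ we have
$\rho\le e^{C\sqrt t}(e^\delta+Ct^2)$. On $\{f\ge-1\}$ we have
$-\psi\le Ct^{-5/3}$, so \eqref{eq:poles}, \eqref{eq:estimates} and
\eqref{eq:glue} give $\log\rho\le Ct^{-5/3}$. On $\{f<-1\}$ we have
$\psi<-3/t$ and $\omega_w=\omega\le C\kappa$, so $\log\rho\le C(1-\psi)$ by
\eqref{eq:poles}. Integrating over $K$, $\{f\ge-1\}\setminus K$ and $\{f<-1\}$,
and using \eqref{eq:mass}, we find
\[
\Ent(\MA(w),\mu_v)\le(\delta+C\sqrt t)+Ct^{-5/3}\,t^2
+C\int_{\{\psi<-3/t\}}(1-\psi)\kappa^n.
\]
Since $\psi\in L^1(Y)$, the right side tends to $\delta$ as $t\to0$. As
$\delta>0$ was arbitrary, we are done.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\subsection{Existence implies properness}\label{sec:forward}

For $u\in\cE$ define
\[
S(u)=\inf_{g\in G}\ \sup_X\,g.u .
\]
By \eqref{eq:action}, each map $u\mapsto\sup_Xg.u$ is nondecreasing and
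continuous. Hence \emph{$S$ is nondecreasing and upper semicontinuous.} The
difference $S-I$ is invariant under $G$ and under adding constants, and
\eqref{eq:J} gives
\begin{equation}\label{eq:JS}
0\le J_G(Gu)\le S(u)-I(u).
\end{equation}

Let $\phi$ be a K\"ahler--Einstein potential, normalized so that $\phi\ge1$.
Then $m=\cF(\phi)$ is finite, so $\cF$ and $\cK$ are $G$-invariant. Put
$a=I(\phi)>0$ and $R=S(\phi)-I(\phi)+1>0$.

\begin{lemma}\label{lem:gap}
There is $\varepsilon>0$ such that $\cF(v)\ge m+\varepsilon$ for all $v\in\cE$
with $v\le\phi$, $I(v)=-R$ and $S(v)\ge0$.
\end{lemma}

\begin{proof}
Otherwise, by Corollary \ref{cor:limit}, a sequence of such functions converges
to a K\"ahler--Einstein potential $v$ with $I(v)=-R$. Upper semicontinuity
gives $S(v)\ge0$. But Theorem \ref{thm:bbegz}(iv) gives
$S(v)-I(v)=S(\phi)-I(\phi)=R-1$, that is, $S(v)=-1$.
\end{proof}

We claim that every $u\in\cH$ satisfies
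\begin{equation}\label{eq:goal}
\cF(u)\ge m-\varepsilon+\frac{\varepsilon\,r}{a+R},
\qquad\text{where } r=S(u)-I(u).
\end{equation}
This is clear if $r\le R$, so let $r>R$. Both sides are invariant under $G$ and
under adding constants. We may therefore assume that $S(u)=0$ and
$\sup_Xu\le1$. Then $u\le\phi$ and $I(u)=-r$.

Let $(u_t)$ be the geodesic from $u_0=\phi$ to $u_1=u$, and take
$t=(a+R)/(a+r)$. As $I$ is affine along it, $I(u_t)=-R$. By \eqref{eq:order} we
have $u\le u_t\le\phi$, so $S(u_t)\ge S(u)=0$. Lemma \ref{lem:gap} and
convexity now give
\[
\varepsilon\le\cF(u_t)-m\le\frac{a+R}{a+r}\,\big(\cF(u)-m\big),
\]
which proves \eqref{eq:goal}. By \eqref{eq:JS} and $\cK\ge\cF$, both
functionals satisfy \eqref{eq:proper}, with $C=\varepsilon/(a+R)$ and
$B=\varepsilon+|m|$.

\subsection{Properness implies existence}

Suppose that $F\in\{\cK,\cF\}$ is $G$-invariant and satisfies
\eqref{eq:proper}. By Theorem \ref{thm:inf} there are $u_k\in\cH^0$ with
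$F(u_k)\to m$. Then $J_G(Gu_k)$ is bounded, and after moving each $u_k$ within
its orbit, so is $J(u_k)$. By \eqref{eq:J}, the $u_k$ are uniformly bounded
above. Since $I(u_k)=0$ and $m\le\cF(u_k)\le F(u_k)\to m$,
Corollary \ref{cor:limit} yields a K\"ahler--Einstein potential. \qed

\end{document}
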